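\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Phib}{\overline\Phi}
\newcommand{\FDR}{\operatorname{FDR}}
\newcommand{\FDP}{\operatorname{FDP}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{The Worst-Case FDR of the Benjamini--Hochberg Procedure\\
under Nondegenerate Gaussian Dependence}
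\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine to first order the worst-case false discovery rate (FDR) of the
Benjamini--Hochberg procedure at level $q$ over all Gaussian models whose
correlation matrix has smallest eigenvalue at least $\delta$. With
$L=\log(1/q)$, $q$ small and $(\log L)^3/L\le\delta<1$, it equals
\[
 q\sqrt{L/\pi}+O\bigl\{q(\log L)^{3/2}/\sqrt\delta\bigr\}
\]
for one-sided tests. For two-sided tests the leading term is half as large.
The number of hypotheses, the means and the number of factors are
unrestricted. This proves Lei's conjecture, with both constants, whenever
$\delta\gg(\log L)^3/L$. The best previous upper bound for this class was of
order $qL$. We also show that Lei's exact lower bounds hold at every level
for every $\delta<1$, and hence with arbitrarily small correlations. For
matrices closer to singular the conjecture remains open.
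\end{abstract}

\section{Introduction}

Let $T\sim N(\theta,\Sigma)$ in $\R^N$, where $\Sigma$ is a correlation
matrix. Write $\Phi,\phi$ for the standard normal distribution function and
density, $\Phib=1-\Phi$, and $\lambda=\phi/\Phib$. In the one-sided problem
the hypotheses are $\theta_i\le0$, and we put $T_i^\circ=T_i$ and $\iota=1$.
In the two-sided problem they are $\theta_i=0$, and we put $T_i^\circ=|T_i|$
and $\iota=2$. The $p$-values are $P_i=p(T_i^\circ)$ with $p=\iota\Phib$. At
level $q$, the procedure of \citet{BH} (BH) rejects the $R$ smallest
$p$-values, where
\[
 R=\max\bigl(\{k:P_{(k)}\le qk/N\}\cup\{0\}\bigr).
\]
With $V$ the number of rejected true nulls, $\FDP=V/(R\vee1)$ and
$\FDR=\E(\FDP)$. For $0\le\delta<1$, define
\[
 W_\iota(q,\delta)=\sup\bigl\{\FDR:\ N\ge1,\ \theta\in\R^N,\
 \Sigma\succeq\delta I_N,\ \Sigma_{ii}=1\bigr\},
 \qquad L=\log(1/q).
\]

\citet{Dobriban} showed that the FDR of two-sided Gaussian tests can exceed
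$q$. \citet{Lei} then proved that $W_\iota(q,0)\ge\ell_\iota(q)$, where, for
$Z\sim N(0,1)$,
\begin{equation}\label{eq:ell}
 \ell_1(q)=\E\min\{1,qe^{Z_+^2/2}\},\qquad
 \ell_2(q)=\E\min\Bigl\{1,\ q\sup_{t\ge0}e^{-t^2/2}\cosh(tZ_+)\Bigr\}.
\end{equation}
These are his $\ell_\le(q)$ and $\ell_=(q)$. He showed that
$\ell_\iota(q)>q$ and that
\begin{equation}\label{eq:ell-exp}
 \ell_\iota(q)=\iota^{-1}q\sqrt{L/\pi}+O(q).
\end{equation}
He also proved that the leading term is sharp for one-factor models, and
conjectured that $W_\iota(q,0)\sim\iota^{-1}q\sqrt{L/\pi}$ as $q\downarrow0$.

The closest subsequent work is \citet{Wei}. Using the linking theorem of
\citet{Su}, Wei proved $W_\iota(q,0)=O(qL)$. Wei also obtained Lei's
constants for models with $d$ common factors and independent residuals,
provided that $d=o(\sqrt L/\log L)$. \citet{ShangGuo} gave dimension-free
bounds, of order $qL$ or larger, under decaying correlations. As Wei points
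out, even independent correlated pairs require unboundedly many factors. The
order of the worst-case FDR over models of unrestricted factor dimension was
therefore known only to lie between $q\sqrt L$ and $qL$.

We remove the restriction on the number of factors, at the price of a lower
bound on the smallest eigenvalue that may tend to zero with $q$.
Theorems~\ref{thm:lower} and~\ref{thm:upper} give, for small $q$ and
$(\log L)^3/L\le\delta<1$,
\begin{equation}\label{eq:summary}
 \ell_\iota(q)\ \le\ W_\iota(q,\delta)\ \le\
 \frac q\iota\sqrt{\frac L\pi}+\frac{Cq(\log L)^{3/2}}{\sqrt\delta},
\end{equation}
with an absolute constant $C$. The class includes factor models of any rank
with residual variances at least $\delta$, and stationary sequences with
spectral density bounded away from zero. It allows arbitrarily large leading
eigenvalues and correlations of either sign.

The lower bound in \eqref{eq:summary} holds for all $q,\delta\in(0,1)$ and
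strengthens Lei's main theorems. His examples use almost perfectly correlated
non-nulls. Ours can have all correlations as small as desired.

We do not prove the conjecture at $\delta=0$. Our upper bound also does not
contain the factor-model theorems of Lei and Wei, which allow zero residual
variances. Section~\ref{sec:discussion} explains where the eigenvalue
condition is used. Standard facts are collected in the Appendix.

\section{Lower bounds}

\subsection{Main result}

\begin{theorem}\label{thm:lower}
For $\iota\in\{1,2\}$ and all $q,\delta\in(0,1)$, we have
$W_\iota(q,\delta)\ge\ell_\iota(q)$. The bound is approached by one-factor
models with $|\Sigma_{ij}|\le1-\delta$ for all $i\ne j$.
\end{theorem}

\subsection{Construction}

As in \citet{Lei}, the nulls have a small loading $r$ on a common factor and
the non-nulls move against them. The difference is that our non-nulls keep
residual variance $\delta$.

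Put $b=\sqrt{1-\delta}$. Fix $z_0<\dots<z_K$ and $0<t_1<\dots<t_K$, and for
small $r>0$ let $c_k=t_k/r$. Take
$T_i=\theta_i+B_iZ+\sqrt{1-B_i^2}\,\varepsilon_i$ with independent standard
normal $Z,\varepsilon_1,\dots,\varepsilon_N$ and the following blocks.
\begin{center}
\begin{tabular}{lccc}
\toprule
Block & Proportion & $\theta_i$ & $B_i$\\
\midrule
Nulls & $w_0=1-\sum_{k\ge1} w_k$ & $0$ & $r$\\
Non-nulls, $1\le k\le K$ & $w_k=e^{-b^2c_k^2/2}$ & $b^2c_k+bz_k$ & $-b$\\
\bottomrule
\end{tabular}
\end{center}
Block $k\ge1$ has $\lfloor Nw_k\rfloor$ members. For small $r$ the non-null
means are positive, $\Sigma\succeq\delta I_N$, and $|\Sigma_{ij}|\le b^2$ for
$i\neq j$.

\subsection{Population analysis}

Let $u_q=p^{-1}(q)$. For $i$ in block $k\ge0$, put
$Q_k(s,z)=qw_k\Pp(T_i^\circ\ge s\mid Z=z)/p(s)$. Let $g_t(z)=e^{tz-t^2/2}$ if
$\iota=1$, and $g_t(z)=e^{-t^2/2}\cosh(tz)$ if $\iota=2$.

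\begin{lemma}\label{lem:blocks}
Fix $z\in(z_{k-1},z_k)$ and $\epsilon\in(0,1)$. As $r\downarrow0$:
\begin{enumerate}[label=(\alph*),nosep]
\item $Q_k(c_k,z)\to\infty$;
\item $\sup_{u_q\le s\le(1-\epsilon)c_k}Q_l(s,z)\to0$ for each $l\ge1$;
\item $Q_0(t/r,z)\to qg_t(z)$, uniformly for $t$ in compact subsets of
$(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $Z=z$, a member of block $l\ge1$ is normal with variance $1-b^2$ and
mean $b^2c_l+b(z_l-z)$, which is positive for small $r$. Mills' ratio gives
$\log Q_k(c_k,z)=bc_k(z_k-z)+O(1)$, proving (a). For $s\ge0$, Chernoff's
bound with exponent $s$ and Lemma~\ref{lem:tails} give
\[
 Q_l(s,z)\le3(1+s)\exp\{-b^2(s-c_l)^2/2+bs(z_l-z)\}.
\]
If $l<k$, then $z_l<z$, and this tends to zero uniformly over $s\ge0$. If
$l\ge k$, it tends to zero uniformly over $0\le s\le(1-\epsilon)c_l$. For
$s<0$ we have $Q_l\le2w_l$. This proves (b). Part (c) follows from Mills'
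ratio and $(t/r\mp rz)/\sqrt{1-r^2}=t/r+r(t/2\mp z)+O(r^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Condition on $Z=z\in(z_{k-1},z_k)$, and fix $r$ so small that
$Q_k(c_k,z)>1$. As $N\to\infty$, the empirical versions $\widehat Q_l$ of the
$Q_l$ converge uniformly on $[u_q,c_k]$, by the Glivenko--Cantelli theorem.
By Lemma~\ref{lem:BH}, the BH cutoff $\widehat C$ is eventually at most
$c_k$, and
$\FDP=\widehat Q_0(\widehat C)=1-\sum_{l\ge1}\widehat Q_l(\widehat C)$. Hence
\[
 \liminf_{N\to\infty}\FDP\ge\min\Bigl\{
 \inf_{(1-\epsilon)c_k\le s\le c_k}Q_0(s,z),\
 1-\sum_{l\ge1}\sup_{u_q\le s\le(1-\epsilon)c_k}Q_l(s,z)\Bigr\}.
\]
Let $r\downarrow0$ and then $\epsilon\downarrow0$. Fatou's lemma and
Lemma~\ref{lem:blocks} give
\[
 W_\iota(q,\delta)\ge\sum_{k=1}^K\int_{z_{k-1}}^{z_k}
 \min\{1,qg_{t_k}(z)\}\phi(z)\dd z .
\]
Let $t^*(z)$ maximize $g_t(z_+)$ over $t\ge0$. This function is continuous
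and nondecreasing, and it vanishes for $z\le0$. Indeed, it is $z_+$ for
$\iota=1$; for $\iota=2$, see \citet[Lemma~A.1]{Lei}. Take
$z_k=-\sqrt K+2k/\sqrt K$ and $t_k=t^*(z_k)+k/K^2$. As $K\to\infty$, the sum
converges to \eqref{eq:ell} by dominated convergence. \qed

\section{Upper bounds}

\subsection{Main result}

Let $\pi_0$ be the proportion of true nulls.

\begin{theorem}\label{thm:upper}
There are absolute constants $C<\infty$ and $q_0>0$ with the following
property. If $q\le q_0$ and $\Sigma\succeq\delta I_N$ with
$\delta\ge(\log L)^3/L$, then for all $N$ and $\theta$,
\[
 \FDR\le5q+\pi_0q\left\{\frac1\iota\sqrt{\frac L\pi}
 +\frac{C(\log L)^{3/2}}{\sqrt\delta}\right\}.
\]
\end{theorem}

Together with Theorem~\ref{thm:lower} and \eqref{eq:ell-exp}, this identifies
both leading constants.

\begin{corollary}\label{cor:sharp}
If $\delta_q\in(0,1)$ and $\delta_qL/(\log L)^3\to\infty$ as $q\downarrow0$,
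then
\[
 \frac{W_1(q,\delta_q)}{q\sqrt L}\to\frac1{\sqrt\pi},\qquad
 \frac{W_2(q,\delta_q)}{q\sqrt L}\to\frac1{2\sqrt\pi}.
\]
\end{corollary}

\subsection{Roadmap}

We write $T$ as a linear function of a standard Gaussian vector $Z$ plus
independent noise of variance $\delta$. By the leave-one-out argument,
$\FDR/q$ is governed by the conditional tail ratio of a null, evaluated at
the BH cutoff. Lei and Wei use this reduction for factor models, and
\citet{Sun} notes that it is available for every $\Sigma\succ0$. The rest of
the proof has three parts.

First, the set of $Z$ for which BH has not crossed its boundary by a given
cutoff is close to a convex set (Lemma~\ref{lem:majorant}). Second, any
cutoff defined by nested convex sets obeys the conjectured bound, in every
dimension (Proposition~\ref{prop:convex}). Wei's maximal inequality also
telescopes over nested convex sets. Those sets are symmetric, so that every
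increment has a favourable sign. Ours are not, and we bound the increments by
Ehrhard's inequality.

Third, the approximation error, however small, can change the cutoff when the
expected count nearly touches the BH boundary without crossing it.
Proposition~\ref{prop:near} shows that such near misses are rare.

\subsection{Population quantities}

From now on $C$ denotes an absolute constant that may change between lines,
and $q$ is sufficiently small. We may assume $\delta\le1/2$. Put
\[
 \sigma=\sqrt\delta,\quad \nu=1-\delta,\quad u=\sqrt{2L},\quad
 \eta(s)=s^{-200},\quad \Delta(s)=\frac{205\log s}{s},
\]
and define $s_0=u+1$ and $s_{k+1}=s_k+\Delta(s_k)$. We have $u_q\ge u-1$. The
assumption on $\delta$ gives
\begin{equation}\label{eq:scale}
 1/s\le\Delta(s)\le\sigma\qquad(s\ge u-1).
\end{equation}
Since $\Sigma-\delta I_N\succeq0$, we can write
\[
 T_j=\theta_j+\ip{a_j}Z+\sigma\varepsilon_j,\qquad |a_j|^2=\nu,
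\]
where $Z$ has the standard Gaussian law $\gamma$ on $\R^N$ and the
$\varepsilon_j$ are standard normal, all independent.

Let $\cJ$ index the $N$ pairs $(\theta_j,a_j)$ if $\iota=1$, and the $2N$
pairs $\pm(\theta_j,a_j)$ if $\iota=2$. Write $\avg$ for the average over
$j\in\cJ$, and set
\begin{gather*}
 x_j=\ip{a_j}z,\qquad \mu_j=\theta_j+x_j,\qquad
 f_j(s)=\Phi\{(\mu_j-s)/\sigma\},\\
 h(s)=\Phib(s)/q,\qquad Q(s,z)=\avg f_j(s)/h(s).
\end{gather*}
Given $Z=z$, the count $\widehat n(s)=\#\{i:T_i^\circ\ge s\}$ is a sum of
independent indicators. For $s>0$ its mean is $n(s)Q(s,z)$, where
$n(s)=Np(s)/q$ is the BH boundary.

If $\mu_j\ge s-2\sigma$, then $f_j\{s+\Delta(s)\}\ge\Phib(3)$ by
\eqref{eq:scale}. Also $h\{s+\Delta(s)\}\le s^{-5}\eta(s)h(s)$. Therefore
\begin{equation}\label{eq:deep}
 Q(s+\Delta(s),z)\le2\quad\Longrightarrow\quad
 \avg\1\{\mu_j\ge s-2\sigma\}\le Cs^{-5}\eta(s)h(s).
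\end{equation}

Let $\bar s$ be the largest $s\ge s_0$ with $n(s)\ge s^{404}$, or $s_0$ if
there is none. Define
\begin{align*}
 B'(z)&=\{c\in[s_0,\bar s):\ Q(c,z)\ge1-\eta(c),\
 Q(s,z)\le1+\eta(s)\text{ for all }s\in[s_0,c)\},\\
 B(z)&=[u_q,s_0]\cup B'(z)\cup[\bar s,\bar s+1].
\end{align*}
The first lemma disposes of the residual noise.

\begin{lemma}\label{lem:sampling}
$\Pp\{R\ge1,\ \widehat C\notin B(Z)\}\le q$.
\end{lemma}

\begin{proof}
Since $n(\bar s+1)\le e^{-\bar s}\bar s^{404}<1$, we have
$\widehat C\le\bar s+1$ whenever $R\ge1$. Suppose $\bar s>s_0$, and put
$\bar\eta=\eta(\bar s)$ and $v_k=p^{-1}(qk/N)$, so that $n(v_k)=k$. If
$v_k\le\bar s$, then $k\ge\bar s^{404}$. By Chernoff's bounds, the
implications
\[
 Q(v_k,Z)\le1-\bar\eta\ \Rightarrow\ \widehat n(v_k)<k,\qquad
 Q(v_k,Z)\ge1+\bar\eta/2\ \Rightarrow\ \widehat n(v_k)\ge k
\]
hold for all such $k\le N$, except with probability at most
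$\sum_{k\ge\bar s^{404}}e^{-\bar\eta^2k/12}\le q$.

Suppose they hold and $s_0\le\widehat C<\bar s$. Lemma~\ref{lem:BH} gives
$Q(\widehat C,Z)\ge1-\bar\eta$. For $s_0\le s<\widehat C$, take
$k=\lceil n(s)\rceil$. Then $v_k\le s$ and $\widehat n(v_k)<k$, so
$Q(s,Z)\le Q(v_k,Z)k/n(s)\le1+\bar\eta$. Thus $\widehat C\in B'(Z)$.
\end{proof}

Let $\kappa(x)=\Phi(x)$ for $x\le0$ and $\kappa(x)=1/2+\phi(0)x$ for $x>0$.
Then $\kappa$ is convex and $\Phi(x)\le\kappa(x)\le\Phi(x)+x_+$. Put
\[
 \widetilde f_j(s)=\begin{cases}\kappa\{(\mu_j-s)/\sigma\},&\theta_j\le4s,\\
 1,&\theta_j>4s,\end{cases}
 \qquad \widetilde Q(s,z)=\avg\widetilde f_j(s)/h(s).
\]
The function $\widetilde Q(s,\cdot)$ is convex and dominates $Q(s,\cdot)$.
The next lemma shows that the two are close as long as no crossing is
imminent.

\begin{lemma}\label{lem:majorant}
There is a set $\mathcal G$ with $\gamma(\mathcal G)\ge1-q$ such that, for
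$z\in\mathcal G$ and $s\ge s_0$,
\[
 Q(s+\Delta(s),z)\le2\quad\Longrightarrow\quad
 \widetilde Q(s,z)\le Q(s,z)+\eta(s).
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set on which $\avg(|x_j|-2l)_+\le e^{-(l+1)^2}$ for
all integers $l\ge u$. By Markov's inequality,
$\gamma(\mathcal G^c)\le\sum_{l\ge u}e^{-2l^2+(l+1)^2}\le q$. On
$\mathcal G$ we have $\avg(|x_j|-2s)_+\le e^{-s^2}$ for all $s\ge s_0$.
Considering $\theta_j\le4s$ and $\theta_j>4s$ separately, and using
$1/\sigma\le s$,
\[
 \widetilde f_j(s)-f_j(s)\le5s^2\1\{\mu_j\ge s\}+s(|x_j|-2s)_+ .
\]
By \eqref{eq:deep},
$\widetilde Q-Q\le Cs^{-3}\eta(s)+se^{-s^2}/h(s)\le\eta(s)$.
\end{proof}

\subsection{The null tail ratio}

For $|a|^2=\nu$, let $X=\ip aZ+\sigma\varepsilon\sim N(0,1)$, where
$\varepsilon$ is an independent standard normal variable. Define
\begin{gather*}
 \Lambda_a(c,z)=\frac{\Phib\{(c-\ip az)/\sigma\}}{\Phib(c)},\qquad
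 \Lambda_a^*(t,z)=\sup_{|c-t|\le3\Delta(t)}\Lambda_a(c,z),\\
 \Pp_c^a(A)=\E\{\Lambda_a(c,Z);\,Z\in A\}=\Pp(Z\in A\mid X>c).
\end{gather*}

\begin{lemma}\label{lem:ratio}
Let $J\subset[u-1,\infty)$ be an interval of length at most $3$, let
$t\ge s_0$, and let $A$ be a Borel set. Then
\begin{enumerate}[label=(\alph*),nosep]
\item $\E\sup_{c\in J}\Lambda_a(c,Z)\le C/\sigma$;
\item $\E\{\Lambda_a^*(t,Z);Z\in A\}\le(1+\epsilon_q)\Pp_t^a(A)+t^{-4}$, where
$\epsilon_q=C(\log L)^{3/2}/(\sigma\sqrt L)$;
\item $\E\{\Lambda_a^*(t,Z);Z\in A\}\le Ct^2\sup_c\gamma(A-ca)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y_c=(c-\ip aZ)/\sigma-\sigma c$. By Lemma~\ref{lem:tails},
\begin{equation}\label{eq:logder}
 |\partial_c\log\Lambda_a(c,Z)|
 =|\lambda(c)-\lambda(\sigma c+Y_c)/\sigma|\le(|Y_c|+2)/\sigma .
\end{equation}
Write $\ip aZ=\nu X+\sigma\sqrt\nu\,\xi$, with $\xi\sim N(0,1)$ independent of
$X$. Then $Y_c=-\nu(X-c)/\sigma-\sqrt\nu\,\xi$, and so
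\begin{equation}\label{eq:Ytail}
 \Pp(|Y_c|>y\mid X>c)\le e^{-\sigma cy/2}+2e^{-y^2/8}.
\end{equation}
Thus $\E|\partial_c\Lambda_a(c,Z)|\le C/\sigma$. Integrating over $J$ proves
(a).

For (b), let $c_0=t-3\Delta(t)$. On the window $|c-t|\le3\Delta(t)$ we have
$|Y_c-Y_{c_0}|\le6$. If $|Y_{c_0}|\le C_1\sqrt{\log t}$, then
\eqref{eq:logder} gives
\[
 \Lambda_a^*(t,Z)\le\exp\{C(\log t)^{3/2}/(\sigma t)\}\Lambda_a(t,Z)
 \le(1+\epsilon_q)\Lambda_a(t,Z),
\]
because $(\log L)^{3/2}\le\sigma\sqrt L$. In all cases
$\Lambda_a^*(t,Z)\le t^{C_2}\Lambda_a(c_0,Z)$ for an absolute $C_2$. Since
$\sigma c_0\ge\log t$, \eqref{eq:Ytail} shows that the remaining event
contributes at most $t^{-4}$ when the absolute constant $C_1$ is large enough.

For (c), cover the window by at most $t$ intervals $[c,c+1/t]$. On each,
Chernoff's bound gives
$\Lambda_a(\cdot,z)\le C\Lambda_a(c,z)\le Ct\,e^{c\ip az-c^2\nu/2}$. The
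exponential is the density of $N(ca,I_N)$ with respect to $\gamma$.
\end{proof}

\subsection{Cutoffs defined by convex sets}

The following proposition produces both constants. Its exceptional set is the
same for all null directions $a$.

\begin{proposition}\label{prop:convex}
Let $\R^N=K_0\supseteq K_1\supseteq\dots\supseteq K_m$ be closed convex sets.
There is a set $\mathcal X$ with $\gamma(\mathcal X)\le3q$ such that, for
every $a$ with $|a|^2=\nu$, the sum
\[
 G(a)=\sum_{l<m}\Pp_{s_l}^a\{(K_l\setminus K_{l+1})\setminus\mathcal X\}
\]
satisfies $G(a)+G(-a)\le\sqrt{L/\pi}+C/\sigma$.
\end{proposition}

For a closed convex set $K$ with $w=\gamma(K)>0$, put
\[
 \cI=\phi\circ\Phi^{-1},\qquad
 e_K=\frac{\E(Z;Z\in K)}{\cI(w\wedge\frac12)},\qquad
 F_K(x)=\Pp(Z\in K\mid X=x).
\]
By Lemma~\ref{lem:gauss}(e), $|e_K|\le1$. Given $X=x$, the vector $Z$ has the
nondegenerate law $N(xa,I_N-aa^\top)$. Thus, if $w<1$, the function
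$\Psi=\Phi^{-1}\circ F_K$ is smooth, and it is concave by Ehrhard's
inequality. If $w=1$, then $F_K'\equiv0$.

\begin{lemma}\label{lem:slope}
Suppose $w<1$, $x\ge s_0$ and $\beta=\Psi'(x)>0$. Then
\begin{equation}\label{eq:tangent}
 \Psi(x)\ge\beta x+\sqrt{1+\beta^2}\,\Phi^{-1}(w).
\end{equation}
If also $w\ge2q$ and $|\ip a{e_K}|\le\rho\le\sqrt\nu$, then
\begin{equation}\label{eq:slope}
 F_K'(x)\le\phi(0)\frac\rho{\sqrt{1-\rho^2}}+e^{-x/4}.
\end{equation}
\end{lemma}

\begin{proof}
Bound $\Psi$ above by its tangent at $x$ in the identity
$w=\E\Phi\{\Psi(X)\}$. Since
$\E\Phi(\alpha+\beta X)=\Phi(\alpha/\sqrt{1+\beta^2})$, this gives
\eqref{eq:tangent}.

Now take $\alpha=\sqrt{1+\beta^2}\,\Phi^{-1}(w)$ and
$D(y)=F_K(y)-\Phi(\alpha+\beta y)$, so that $\E D(X)=0$. The function
$\Psi(y)-\alpha-\beta y$ has the sign of $D(y)$. It is nondecreasing on
$(-\infty,x]$ and nonnegative at $x$. Hence there is $y_0\in[-x,x]$ with
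$(y-y_0)D(y)\ge0$ on $[-x,x]$, and
\[
 \E\{XD(X)\}=\E\{(X-y_0)D(X)\}\ge-\E(|X|+x;|X|>x)\ge-4\phi(x).
\]
Moreover, $\E\{XF_K(X)\}=\ip a{\E(Z;Z\in K)}$ and
$\E\{X\Phi(\alpha+\beta X)\}=\beta\cI(w)/\sqrt{1+\beta^2}$. Therefore
\begin{equation}\label{eq:bary}
 \frac\beta{\sqrt{1+\beta^2}}\,\cI(w)\le\rho\,\cI(w\wedge\tfrac12)+4\phi(x).
\end{equation}

If $w\ge1/2$, then \eqref{eq:tangent} and \eqref{eq:bary} give
\[
 F_K'(x)=\beta\phi\{\Psi(x)\}\le\beta e^{-\beta^2x^2/2}\cI(w)
 \le\frac{\beta\,\cI(w)}{\sqrt{1+\beta^2}}\le\phi(0)\rho+4\phi(x).
\]
If $w<1/2$, concavity gives $\cI(w)\ge4\phi(0)q$. Since $x\ge u+1$,
\[
 \beta/\sqrt{1+\beta^2}\le\rho+e^{-x^2/2}/q\le\rho+e^{-x/2}
 \le\sqrt{1-\sigma^2/2}.
\]
The derivative of $v/\sqrt{1-v^2}$ is at most $3\sigma^{-3}\le3x^3$ on
$[0,\sqrt{1-\sigma^2/2}]$. Hence
$\beta\le\rho/\sqrt{1-\rho^2}+3x^3e^{-x/2}$, and
$F_K'(x)\le\phi(0)\beta$ completes the proof.
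\end{proof}

Nested sets can have many different directions $e_K$. The next lemma shows
that truncating all of them costs almost no more than truncating one.

\begin{lemma}\label{lem:width}
For any finite nested family of closed convex sets $K_l$ with
$\gamma(K_l)\ge q$,
\[
 \Pp\Bigl(\max_l|\ip{e_{K_l}}Z|>u+C\Bigr)\le q .
\]
\end{lemma}

\begin{proof}
Put $w_l=\gamma(K_l)$. Divide the indices into at most $2L$ groups according
to $w_l\in(2^{-j-1},2^{-j}]$. For $l,l'$ in group $j$, nestedness and
Lemma~\ref{lem:gauss}(e) give
\[
 |e_{K_l}-e_{K_{l'}}|
 \le\frac{2\,\cI(|w_l-w_{l'}|)}{\cI(w_l\wedge\frac12)}
 \le C\sqrt{2^j|w_l-w_{l'}|}.
\]
Compare with a Brownian motion at the times $2^jw_l\in[0,1]$. The
Sudakov--Fernique inequality gives $\E\max_l\ip{e_{K_l}}Z\le C$ within each
group. By symmetry, concentration and a union bound, the probability that
$\max_l|\ip{e_{K_l}}Z|$ exceeds $C+u+1$ is at most $4Le^{-(u+1)^2/2}\le q$.
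\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Let $l^*$ be the last index with $\gamma(K_l)\ge2q$, and put
$K_{m+1}=\varnothing$. With $y=u+C$ from Lemma~\ref{lem:width}, define
\[
 \mathcal Y=\Bigl\{z:\max_{l\le l^*}|\ip{e_{K_l}}z|\le y\Bigr\},\qquad
 \mathcal X=K_{l^*+1}\cup\mathcal Y^c .
\]
Then $\gamma(\mathcal X)\le3q$, and only indices $l\le l^*$ contribute to
$G$.

For any closed convex $K$, since $\lambda(c)\{\lambda(c)-c\}<1$,
\[
 \partial_c\Pp_c^a(K)=\lambda(c)\,\E\{F_K(X)-F_K(c)\mid X>c\}
 \le\sup_{x\ge c}F_K'(x)_+=:d_K^a(c).
\]
Summation by parts therefore gives, for nested closed convex sets $A_l$,
\begin{equation}\label{eq:telescope}
 \sum_{l=l_1}^{l_2}\Pp_{s_l}^a(A_l\setminus A_{l+1})
 \le1+\sum_{l=l_1+1}^{l_2}\int_{s_{l-1}}^{s_l}d_{A_l}^a(c)\dd c .
\end{equation}
Replacing $a$ by $-a$ replaces $F_K(x)$ by $F_K(-x)$. Because $\Psi$ is
concave, at most one of $d_K^a(c)$ and $d_K^{-a}(c)$ is positive. This is the
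source of the factor $1/2$ for two-sided tests.

Put $\rho=\max_{l\le l^*}|\ip a{e_{K_l}}|\le\sqrt\nu$ and
$c_\rho=y/\rho\in(0,\infty]$. For the indices with $s_l\le c_\rho$, apply
\eqref{eq:telescope} with $A_l=K_l$. By \eqref{eq:slope}, their total
contribution to $G(a)+G(-a)$ is at most
\[
 3+\phi(0)\frac{y-\rho u}{\sqrt{1-\rho^2}}
 \le3+\phi(0)\,u\sqrt{\frac{1-\rho}{1+\rho}}+\frac C\sigma
 \le\sqrt{L/\pi}+\frac C\sigma .
\]

For the indices $l\le l^*$ with $s_l>c_\rho$, apply \eqref{eq:telescope} with
$A_l=K_l\cap\mathcal Y$. This set is convex and has measure $w\ge q$, so
$\Phi^{-1}(w)\ge-u$. Let $x\ge c_\rho\vee s_0$, and let $e$ be a vector
$e_{K_{l'}}$ attaining $\rho$. Given $X=x$, the variable $\ip eZ$ has mean
$\pm\rho x$ and variance at most one. For the set $A_l$ we thus have
$\Psi(x)\le y-\rho x\le0$. If $\beta=\Psi'(x)>0$, then \eqref{eq:tangent}
gives $\beta/\sqrt{1+\beta^2}\le u/x\le\rho$, so $\beta\le\rho/\sigma$. Hence
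\[
 d_{A_l}^{\pm a}(c)\le(\rho/\sigma)\,\phi(\rho c-y)
 \qquad(c\ge c_\rho\vee s_0).
\]
These indices contribute at most $2+1/\sigma$.
\end{proof}

\subsection{Near misses}

For $t\ge s_0$, let
\[
 \cN(t)=\Bigl\{z:\ \max_{t\le s\le t+\Delta(t)}Q(s,z)\ge1-\eta(t),\
 \max_{t\le s\le t+2\Delta(t)}Q(s,z)\le1+2\eta(t)\Bigr\}.
\]

\begin{proposition}\label{prop:near}
For any finite list $(\theta_j,a_j)_{j\in\cJ}$ with $|a_j|^2=\nu$ and
arbitrary real $\theta_j$, we have $\gamma\{\cN(t)\}\le t^{-7}$.
\end{proposition}

Fix $t$, and write $\eta=\eta(t)$ and $\tau=t^{-25}$, so that $\eta=\tau^8$.
Call $s'\in[t,t+\Delta(t)]$ a witness for $z\in\cN(t)$ if
$Q(s',z)\ge1-\eta$. For $s\in[t,t+\Delta(t)]$, let $\cN_s$ be the set of
$z\in\cN(t)$ with a witness in $[s,s+t^{-9}]$. At most $t^9$ such sets cover
$\cN(t)$. It therefore suffices to prove $\gamma(\cN_s)\le Ct^8\tau$.

Fix $s$. Unless another argument is shown, $f_j,h,Q$ and $\lambda$ are
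evaluated at $s$. Let $\dot f_j=\partial f_j/\partial\mu_j$. We will use
$h(v)\ge e^{-2t^2/3}$ for $v\le t+2$, and, for all real $y$,
\begin{equation}\label{eq:floor}
 \phi(y)\le3t\{\Phib(y)+e^{-t^2}\},\qquad
 |y|\phi(y)\le6t^2\{\Phib(y)+e^{-t^2}\}.
\end{equation}
Define
\[
 \omega_j(z)=\frac{f_j+e^{-t^2}}{|\cJ|h},\qquad
 \Omega=\sum_j\omega_j,\qquad
 \Xi=\sum_{i,j}\omega_i\omega_j|\ip{a_i}{a_j}| .
\]
By \eqref{eq:scale} and \eqref{eq:floor}, $|\nabla\log\omega_j|\le3t^2$. On
$\cN(t)$ we have $\Omega\le2$. The quantity $\Xi$ measures the correlation
among the statistics likely to exceed $s$. Proposition~\ref{prop:near}
follows from the next two lemmas. In the first, $Q$ is strictly convex along
many of the directions $a_i$.

\begin{lemma}\label{lem:large}
$\gamma(\cN_s\cap\{\Xi\ge\tau\})\le Ct^3\tau$.
\end{lemma}

\begin{proof}
Put $\Gamma_i=\sum_j\omega_j\ip{a_i}{a_j}^2\le\Omega$. On the set in
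question, the Cauchy--Schwarz inequality gives
$\sum_i\omega_i\Gamma_i\ge\Xi^2/\Omega^2\ge\tau^2/4$. It follows that
$\sum_i\omega_i\1\{\Gamma_i\ge\tau^2/16\}\ge\tau^2/16$. Let
\[
 E_i=\{z\in\cN_s:\ \Gamma_i\ge\tau^2/16,\ |x_i|\le2t\}.
\]
Since $\sum_i\E(\omega_i;|x_i|>2t)\le e^{-t^2}$,
\begin{equation}\label{eq:sumE}
 \gamma(\cN_s\cap\{\Xi\ge\tau\})
 \le16\tau^{-2}\Bigl\{\sum_i\E(\omega_i;E_i)+e^{-t^2}\Bigr\}.
\end{equation}

Fix $i$, and cut each line parallel to $a_i$ into segments of length
$t^{-3}$. On a segment that meets $E_i$, each $\omega_j$ and the Gaussian
density vary by a factor of at most $2$. In particular, $\Omega\le4$ and
$\Gamma_i\ge\tau^2/32$ throughout the segment.

Take $z_1,z_2,z_3\in E_i$ in this order on the segment, and let
$s'\in[s,s+t^{-9}]$ be a witness for $z_2$. With $y_j=(s'-\mu_j)/\sigma$, the
second derivative of $Q(s',\cdot)$ along the segment is
\[
 \frac{\avg y_j\phi(y_j)\ip{a_i}{a_j}^2}{\nu\sigma^2h(s')}.
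\]
We have $y\phi(y)\ge\Phib(y)-2\cdot\1\{y<1\}$, and
$f_j(s')+e^{-t^2}\ge(f_j+e^{-t^2})/2$ by \eqref{eq:floor}. If $y_j<1$ at a
point of the segment, then $\mu_j\ge s'-2\sigma$ at $z_2$. By \eqref{eq:deep}
at $(s',z_2)$, the second derivative is therefore at least
$\tau^2/64-e^{-t^2/3}-\eta\ge\tau^2/100$.

Since $Q(s',z_2)\ge1-\eta$ and $Q(s',z_1),Q(s',z_3)\le1+2\eta$, we obtain
\[
 (\tau^2/200)\,|z_2-z_1|\,|z_3-z_2|\le3\eta .
\]
Thus $E_i$ occupies a length of at most $50\tau^3$ in the segment. Summing
over segments and integrating over lines gives
$\E(\omega_i;E_i)\le Ct^3\tau^3\,\E(\omega_i;\Omega\le4)$. The last
expectations sum to at most $4$, and \eqref{eq:sumE} completes the proof.
\end{proof}

When $\Xi$ is small, a Gaussian integration by parts shows that a near miss
forces the average mean of the exceeding statistics to be almost nonpositive.
Such statistics are too few to reach the BH boundary.

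\begin{lemma}\label{lem:small}
$\gamma(\cN_s\cap\{\Xi<\tau\})\le Ct^8\tau$.
\end{lemma}

\begin{proof}
We define three exceptional events, and then show that they cover the set in
question.

\emph{Step 1: a divergence.} Put $U=\avg(f_ja_j)/h$ and
\[
 S=\operatorname{div}U-\ip zU=\avg(\nu\dot f_j-x_jf_j)/h .
\]
Then $|U|^2\le\Xi$, $\|\nabla U\|_{\rm HS}^2\le9t^4\Xi$, and
$|\nabla\Xi|\le6t^2\Xi$. Let $\chi$ be a fixed smooth function equal to one
on $[0,1]$ and to zero on $[2,\infty)$. Lemma~\ref{lem:gauss}(d), applied to
$\chi(\Xi/\tau)U$, gives $\E(S^2;\Xi<\tau)\le Ct^4\tau$. Hence
\begin{equation}\label{eq:bad1}
 \gamma\{\Xi<\tau,\ S\ge1/(10t)\}\le Ct^6\tau .
\end{equation}

\emph{Step 2: statistics with small means.} Put
$v_j=(1-s\theta_j)_+\1\{\theta_j\ge-4t\}\le5t^2$, and
\[
 H(z)=\avg\bigl[v_j\,\kappa\{(\mu_j-s)/\sigma\}\bigr]/h .
\]
If $v_j>0$, then $\theta_j<1/s$. In that case Lemma~\ref{lem:tails} and
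\eqref{eq:scale} give
\[
 \E\kappa\Bigl(\frac{\mu_j-s}\sigma\Bigr)
 \le\Phib(s-\theta_j)\Bigl\{1+\frac1{\sigma(s-\theta_j)}\Bigr\}
 \le2\Phib(s-\theta_j),\qquad v_j\Phib(s-\theta_j)\le3\Phib(s).
\]
For the last bound, use $(1+v)e^{-v}\le1$ when $\theta_j\le0$ and
$e^{\lambda(s)/s}\le3$ when $\theta_j>0$. Thus $\E H\le6q$ and
$\gamma(H<1/4)\ge1/2$.

The function $H$ is convex, and $|\nabla H|\le15t^4\sqrt\Xi$ by
\eqref{eq:floor}. A point with $H\ge1/2$ and $\Xi<\tau$ is therefore at
distance at least $1/(60t^4\sqrt\tau)$ from $\{H<1/4\}$. Gaussian
isoperimetry gives
\begin{equation}\label{eq:bad2}
 \gamma(\Xi<\tau,\ H\ge1/2)\le Ct^8\tau .
\end{equation}

\emph{Step 3: large coordinates.} By Markov's inequality,
\begin{equation}\label{eq:bad3}
 \gamma\bigl(\avg|x_j|\1\{|x_j|>2t\}>e^{-t^2}\bigr)\le e^{-t^2}.
\end{equation}

\emph{Step 4: conclusion.} Let $z\in\cN_s$ satisfy $H<1/2$ and lie outside
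the event in \eqref{eq:bad3}. It remains to show that $S\ge1/(10t)$.

Call $j$ regular if $\mu_j<s$ and $\theta_j\ge-4t$. Write $\avg_{\rm r}$ and
$\avg_{\rm i}$ for the parts of $\avg$ from regular and irregular indices.
Then
\begin{equation}\label{eq:irreg}
 \avg_{\rm i}\{(1+|x_j|)f_j+\dot f_j\}\le\eta h .
\end{equation}
Indeed, the indices with $|x_j|>2t$ contribute at most $3e^{-t^2}$. Among the
others, those with $\mu_j\ge s$ contribute at most $Ct^{-4}\eta h$ by
\eqref{eq:deep}. Those with $\theta_j<-4t$ have $s-\mu_j\ge3t$ and contribute
at most $e^{-t^2}$.

From $\int_s^\infty f_j(v)\dd v=(\mu_j-s)f_j+\sigma^2\dot f_j$ we obtain
\begin{equation}\label{eq:stein}
 \nu\dot f_j-x_jf_j
 =\dot f_j-\Bigl\{sf_j+\int_s^\infty f_j(v)\dd v\Bigr\}+\theta_jf_j .
\end{equation}
Let $Q'=\partial_sQ$. Then $\avg\dot f_j=-\partial_s(hQ)=h(\lambda Q-Q')$.
For regular $j$, the integral of $f_j$ beyond $s+\Delta(s)$ is at most
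$f_j\{s+\Delta(s)\}$. Also $\avg f_j(v)\le(1+2\eta)h(v)$ on
$[s,s+\Delta(s)]$, and $sh+\int_s^\infty h(v)\dd v=\lambda h$. Hence
\[
 \avg_{\rm r}\Bigl\{sf_j+\int_s^\infty f_j(v)\dd v\Bigr\}
 \le(1+2\eta)\lambda h+\eta h .
\]
Combining these facts with \eqref{eq:irreg} and \eqref{eq:stein},
\begin{equation}\label{eq:Slower}
 S\ge\lambda(Q-1-2\eta)-Q'+\avg_{\rm r}(\theta_jf_j)/h-3\eta .
\end{equation}

Let $s'\in[s,s+t^{-9}]$ be a witness. Since $f_j(v)$ decreases in $v$, we have
$Q\ge(1-\eta)h(s')/h\ge1-3t^{-8}$. By \eqref{eq:floor}, $|Q''|\le Ct^4$ on
$[t,t+2\Delta(t)]$. Taylor's formula and $Q(s+t^{-6},z)\le1+2\eta$ then give
$Q'\le Ct^{-2}$. Finally, $s\theta_j\ge1-v_j$ for regular $j$, so
\[
 s\,\avg_{\rm r}(\theta_jf_j)/h\ge Q-\eta-H\ge2/5 .
\]
Substitution in \eqref{eq:Slower} gives $S\ge2/(5s)-Ct^{-2}\ge1/(10t)$. The
lemma now follows from \eqref{eq:bad1}--\eqref{eq:bad3}.
\end{proof}

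\subsection{Proof of Theorem~\ref{thm:upper}}

Choose $m$ with $s_{m-3}>\bar s$, and define the nested closed convex sets
\[
 K_l=\{z:\ \widetilde Q(s,z)\le1+2\eta(s)\text{ for all }s\in[s_0,s_l)\},
 \qquad0\le l\le m .
\]
Take $\mathcal X$ from Proposition~\ref{prop:convex} and $\mathcal G$ from
Lemma~\ref{lem:majorant}. Put $\mathcal E=\mathcal G\setminus\mathcal X$, so
that $\gamma(\mathcal E^c)\le4q$.

For a true null $i$, let $C_i$ be the BH cutoff after $P_i$ is replaced by
zero. Given $Z$, it is independent of $P_i$. Let $\Lambda_i=\Lambda_{a_i}$ if
$\iota=1$, and $\Lambda_i=(\Lambda_{a_i}+\Lambda_{-a_i})/2$ if $\iota=2$.
Then $\Pp\{P_i\le p(c)\mid Z\}\le p(c)\Lambda_i(c,Z)$ for $c>0$.
Lemmas~\ref{lem:sampling} and~\ref{lem:BH}, with $\FDP\le1$, give
\begin{equation}\label{eq:loo}
 \FDR\le5q+\frac qN\sum_{i\text{ null}}
 \E\{\Lambda_i(C_i,Z);\ C_i\in B(Z),\ Z\in\mathcal E\}.
\end{equation}
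By Lemma~\ref{lem:ratio}(a), the intervals $[u_q,s_0]$ and
$[\bar s,\bar s+1]$ contribute at most $C/\sigma$ to each expectation.

Now let $z\in\mathcal G$ and $c\in B'(z)\cap[s_k,s_{k+1})$. If
$s_0\le s<s_{k-1}$, then $s+\Delta(s)<s_k\le c$. Lemma~\ref{lem:majorant}
thus shows that $z\in K_{(k-1)\vee0}$. If also $z\in K_{k+3}$, then
$Q\le\widetilde Q\le1+2\eta(s_k)$ on $[s_k,s_k+2\Delta(s_k)]$, while
$Q(c,z)\ge1-\eta(s_k)$. In that case $z\in\cN(s_k)$. Otherwise
$z\in K_l\setminus K_{l+1}$ for some $l$ with $k-1\le l\le k+2$, and then
$|c-s_l|\le3\Delta(s_l)$. Therefore
\[
 \Lambda_a(c,z)\le\sum_{l<m}\Lambda_a^*(s_l,z)\1\{z\in K_l\setminus K_{l+1}\}
 +\sum_k\Lambda_a^*(s_k,z)\1\{z\in\cN(s_k)\}.
\]

Translating $z$ by $ca$ only replaces each $\theta_j$ by
$\theta_j+c\ip{a_j}a$. Proposition~\ref{prop:near} therefore gives
$\gamma\{\cN(t)-ca\}\le t^{-7}$ for every $c$. Since $\sum_ks_k^{-4}\le1$,
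parts (b) and (c) of Lemma~\ref{lem:ratio} yield
\[
 \E\{\Lambda_a(C_i,Z);\ C_i\in B'(Z),\ Z\in\mathcal E\}
 \le(1+\epsilon_q)G(a)+C .
\]
By Proposition~\ref{prop:convex}, each expectation in \eqref{eq:loo} is at
most
\[
 (1+\epsilon_q)\Bigl(\frac1\iota\sqrt{\frac L\pi}+\frac C\sigma\Bigr)
 +\frac C\sigma
 \le\frac1\iota\sqrt{\frac L\pi}+\frac{C(\log L)^{3/2}}\sigma .
\]
This proves the theorem. \qed

\section{Discussion}\label{sec:discussion}

Within the class studied here, additional factors do not increase the
first-order worst-case FDR, and small correlations do not decrease it. Any
sequence of models that exceeds Lei's conjectured constant by a fixed amount
must have smallest eigenvalue $O\{(\log L)^3/L\}$.

Theorem~\ref{thm:upper} also has a consequence for arbitrary $\Sigma$,
singular or not. Replace $T$ by $\sqrt{1-\delta}\,T+\sqrt\delta\,\xi$, where
$\xi\sim N(0,I_N)$ is independent and $\delta=(\log L)^4/L$. The true nulls
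are unchanged, the added variance tends to zero, and BH applied to the new
vector has FDR at most $\{1+o(1)\}\iota^{-1}q\sqrt{L/\pi}$. The statement is
asymptotic: our constants are far too large to calibrate BH at customary
levels.

For unperturbed BH with smaller eigenvalues, we do not improve on the
$O(qL)$ bound of \citet{Wei}. The eigenvalue condition enters mainly through
\eqref{eq:scale}. It makes the residual noise wider than the scale $1/s$ on
which the BH boundary changes near $s$. Without this smoothing, the
comparison of $Q$ with a convex function and the regularity of the null tail
ratio both break down. Removing the condition is the remaining part of Lei's
conjecture.

\appendix
\section{Auxiliary lemmas}

The first lemma lists classical properties of the normal hazard.

\begin{lemma}\label{lem:tails}
For all real $x$, $\lambda'(x)=\lambda(x)\{\lambda(x)-x\}\in(0,1)$ and
$\int_x^\infty\Phib(v)\dd v=\phi(x)-x\Phib(x)$. For $x>0$ and $d\ge0$,
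\[
 0<\lambda(x)-x<\min(1,1/x),\qquad
 \Phib(x+d)\le e^{-xd}\Phib(x),\qquad
 \frac{e^{-x^2/2}}{3(1+x)}\le\Phib(x)\le e^{-x^2/2}.
\]
\end{lemma}

The next lemma states the facts about Gaussian measure that we use. Part (a)
is due to \citet{Ehrhard}. For (b), see \citet{LT}; for (c), \citet{AT}; and
for (d), \citet[Section~1.3]{Nualart}.

\begin{lemma}\label{lem:gauss}
Let $Z$ have the standard Gaussian law $\gamma$ on $\R^N$.
\begin{enumerate}[label=(\alph*)]
\item For nonempty closed convex sets $A,B$ and $0<v<1$,
\[
 \Phi^{-1}\bigl(\gamma\{vA+(1-v)B\}\bigr)
 \ge v\,\Phi^{-1}\{\gamma(A)\}+(1-v)\,\Phi^{-1}\{\gamma(B)\}.
\]
\item If $\gamma(A)\ge1/2$, then
$\Pp\{\operatorname{dist}(Z,A)\ge r\}\le\Phib(r)$ for $r>0$.
\item If $(\xi_l)$ and $(\zeta_l)$ are finite centered Gaussian families with
$\E(\xi_l-\xi_{l'})^2\le\E(\zeta_l-\zeta_{l'})^2$, then
$\E\max_l\xi_l\le\E\max_l\zeta_l$. If $\E\xi_l^2\le1$ for all $l$, then
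$\Pp(\max_l\xi_l>\E\max_l\xi_l+r)\le e^{-r^2/2}$ for $r>0$.
\item For a smooth bounded vector field $U$ with bounded derivative,
\[
 \E\{\operatorname{div}U(Z)-\ip Z{U(Z)}\}^2
 \le\E|U(Z)|^2+\E\|\nabla U(Z)\|_{\rm HS}^2 .
\]
\item For every Borel set $A$, $|\E(Z;Z\in A)|\le\cI\{\gamma(A)\}$, where
$\cI=\phi\circ\Phi^{-1}$. The function $\cI$ is concave, with $\cI(0)=0$ and
maximum at $1/2$. For $0<v\le w\le1/2$,
\[
 \cI(w)-\cI(v)\le\cI(w-v),\qquad \cI(v)\le C\sqrt{v/w}\;\cI(w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (e)]
Among sets of given measure, $\E(\ip eZ;Z\in A)$ is maximized by a
half-space. Concavity follows from $\cI''=-1/\cI$ and implies subadditivity.
The last bound follows from $\cI(v)\asymp v\sqrt{\log(1/v)}$ on $(0,1/2]$.
\end{proof}

The last lemma describes the BH cutoff. Recall that
$\widehat n(s)=\#\{i:T_i^\circ\ge s\}$ and $n(s)=Np(s)/q$.

\begin{lemma}\label{lem:BH}
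Put $\widehat C=p^{-1}(qR/N)$, with $\widehat C=\infty$ if $R=0$. Then
$\widehat n(s)<n(s)$ for $u_q\le s<\widehat C$. If $R\ge1$, then
$\widehat n(\widehat C)=n(\widehat C)=R$, and BH rejects exactly the $i$ with
$T_i^\circ\ge\widehat C$. If $R_i$ is the number of rejections after $P_i$ is
replaced by zero, then $i$ is rejected if and only if $P_i\le qR_i/N$, and in
that case $R=R_i$.
\end{lemma}

\begin{proof}
If $k=\widehat n(s)\ge n(s)$, then $P_{(k)}\le p(s)\le qk/N$. Hence
$R\ge k\ge n(s)$ and $s\ge\widehat C$. For $R\ge1$ we have
$\widehat n(\widehat C)\ge R$, and the same argument at $s=\widehat C$ gives
equality. The last assertion is the usual leave-one-out property
\citep{BY}: replacing $P_i$ by zero does not change the number of $p$-values
at or below any threshold that is at least $P_i$.
\end{proof}

\end{document}
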